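\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\bw}{\mathbf w}

\begin{document}

\title{Lie group analysis of scalar evolutionary differential--difference equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equations $\dot u_n=f(u_{n-k},\dots,u_{n+m})$, with $f$ an arbitrary analytic function, are classified by their Lie point symmetry algebras $L$. Every non-linearizable equation with $\dim L\ge2$ is equivalent to one of six explicit types. If $f$ depends on all $k+m$ neighbours of $u_n$, then $\dim L\le k+m+3$. Equality holds only for $k=m$ and for a one-parameter family containing a potential form of the modified Bogoyavlensky lattice. For equations of Volterra type the list consists of twelve families with $2\le\dim L\le5$. We also complete the list of non-polynomial generalized Krichever--Novikov lattices with $\dim L=2$.
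\end{abstract}

\section{Introduction}

The group classification problem for a family of equations asks for all members whose symmetry algebra is larger than the generic one. For equations on lattices it has been solved for several kinds of molecular chains \cite{LW96,GLW}; see \cite{LW06} for a review. Here we solve it for the class
\begin{equation}\label{eq}
\dot u_n=f(u_{n-k},\dots,u_{n+m}),\qquad k,m\ge0,\qquad N=k+m\ge1,
\end{equation}
where both the order and the analytic function $f$ are arbitrary.

The closest earlier results concern the generalized Krichever--Novikov lattice
\begin{equation}\label{KN}
\dot u_n=\frac{P(u_n)u_{n+1}u_{n-1}+Q(u_n)(u_{n+1}+u_{n-1})+R(u_n)}{u_{n+1}-u_{n-1}} .
\end{equation}
Levi, Winternitz and Yamilov \cite{LWY11} treated quadratic $P,Q,R$. They found that the Lie point symmetry algebra $L$ has dimension at most 5, and that dimensions 4 and 5 occur only for integrable equations. Levi, Ricca, Thomova and Winternitz \cite{LRTW} extended the bound to arbitrary $P,Q,R$ and listed three non-polynomial cases with $\dim L=2$.

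The class \eqref{eq} has been studied mainly through its higher symmetries \cite{Y06,A14,GYL}. The general M\"obius invariant three- and five-point lattices appear in Adler's paper \cite{A16}. To our knowledge no classification of \eqref{eq} by point symmetries is available, even for the Volterra type equations $k=m=1$.

We show that a non-linearizable equation \eqref{eq} with $\dim L\ge2$ belongs to one of six types, and that $\dim L\le2N+1$. When $f$ depends on all $N$ neighbours the bound improves to $N+3$, and it is attained exactly by the equations equivalent to
\begin{equation}\label{ext}
\dot u_n=\prod_{j=1}^m\frac1{u_{n+j}+q\,u_{n+j-m-1}},\qquad q\neq0 .
\end{equation}
In particular, the bound $\dim L\le5$ of \cite{LRTW} holds for every non-linearizable equation of Volterra type.

Section 2 shows that, in a suitable coordinate, the symmetries are at most quadratic in $u_n$. Section 3 solves the determining equations. Section 4 states the classification and proves the bounds. Section 5 applies the results to Volterra type equations, adds the cases missing from the list in \cite{LRTW}, and tests \eqref{ext} for integrability. Section 6 contains the conclusions.

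\section{Determining equations and allowed transformations}

We write $f=f(u_{-k},\dots,u_m)$ and $f_j=\pd f/\pd u_j$. The sites $-k,\dots,m$ form the \emph{window}. Put $J=\{j\ne0: f_j\not\equiv0\}$ and take $k,m\ge0$ as small as possible. We assume $\gcd J=1$, since otherwise \eqref{eq} splits into independent copies of an equation of lower order.

The function $f$ is real analytic on an open set $\Omega\subset I^{N+1}$, where $I$ is an interval. We assume that $\Omega\cap I_1^{N+1}$ is nonempty and connected for every subinterval $I_1\subset I$. This allows singularities such as the one in \eqref{KN}. As usual, the classification is local: $I$ may be shrunk, and formulas for $f$ hold near a generic point.

Point symmetries are vector fields
\begin{equation}\label{X}
X=\tau(t)\pd_t+\phi_n(t,u_n)\pd_{u_n},
\end{equation}
analytic for $t$ near $0$ and $u_n\in I$, that satisfy the determining equations
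\begin{equation}\label{det}
\sum_j\phi_{n+j}(t,u_j)f_j=\pd_t\phi_n(t,u_0)+\bigl(\phi_n'(t,u_0)-\dot\tau\bigr)f,\qquad n\in\Z .
\end{equation}
Here $u_{n+j}$ has been renamed $u_j$, and a prime is a derivative with respect to $u$.

Nothing is gained by allowing $\tau=\tau_n(t,u_n)$, by the argument of \cite{LWY10}. The only terms of the determining equation that reach outside the window are then $(\tau_n-\tau_{n+j})f_j\,\dot u_{n+j}$, $j\in J$. Suppose one with $j>0$ is nonzero, and take the largest such $j$. Then $u_{n+j+m}$ occurs in this term only, which is impossible. The same applies to $j<0$. Hence $\tau_n=\tau_{n+j}$ for all $j\in J$, and $\gcd J=1$ gives $\tau=\tau(t)$.

The allowed transformations are the locally invertible maps
\begin{equation}\label{tr}
\tilde t=T(t),\qquad \tilde u_n=U_n(t,u_n).
\end{equation}
They multiply $f_j$, $j\neq0$, by $U_n'/(\dot T\,U_{n+j}')$. So they preserve $J$, and also the property $f_{ij}\not\equiv0$ for distinct $i,j\in J$.

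We call \eqref{eq} \emph{linearizable} if a change $\tilde u_n=U(u_n)$ makes $f$ an affine function. Such an equation has infinitely many symmetries of the form $\lambda^ne^{\mu t}\pd_{\tilde u_n}$. For all other equations the bounds proved below hold on every subinterval of $I$. We may therefore take $I$ so small that further shrinking does not enlarge $L$.

Let $S$ be the shift, $(Sa)_n=a_{n+1}$. The algebra $L$ contains $\pd_t$ and is invariant under $S^{\pm1}$. This lets us eliminate $t$. For a sequence $\phi=(\phi_n(u))$ put
\[
V_n^\phi=\sum_j\phi_{n+j}(u_j)\pd_{u_j},\qquad [\phi,\psi]_n=\phi_n\psi_n'-\psi_n\phi_n' .
\]

\begin{lemma}\label{freeze}
The map $X\mapsto\phi=(\phi_n(0,u))$ on $L$ has kernel $\langle\pd_t\rangle$. Its image $\fm$ is a shift invariant Lie algebra, so $\dim L=1+\dim\fm$. There are linear maps $\chi:\fm\to\R$ and $\phi\mapsto\hat\phi\in\fm$ such that
\begin{equation}\label{fr}
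V_n^\phi f=\bigl(\phi_n'(u_0)-\chi(\phi)\bigr)f+\hat\phi_n(u_0).
\end{equation}
Moreover $\chi(S\phi)=\chi(\phi)$, $\widehat{S\phi}=S\hat\phi$, and $\chi$ vanishes on $[\fm,\fm]$.
\end{lemma}

\begin{proof}
If all $\phi_n(0,u)$ vanish, then \eqref{det} gives $\dot\tau(0)f=\pd_t\phi_n(0,u_0)$. Since $J\ne\emptyset$, both sides are zero. The argument now applies to $[\pd_t,X]$, and by induction and analyticity $X=\tau(0)\pd_t$.

The fields with $\tau(0)=0$ form a subalgebra, which is mapped isomorphically onto $\fm$. Set $\chi=\dot\tau(0)$ and let $\hat\phi$ be the image of $[\pd_t,X]$. Then \eqref{fr} is \eqref{det} at $t=0$. The commutator of two fields with $\tau(0)=0$ has $\dot\tau(0)=0$. The statements about $S$ are clear.
\end{proof}

Let $\fg$ be the Lie algebra of the fields $\phi_0(u)\pd_u$, $\phi\in\fm$. By shift invariance every other site gives the same algebra.

\begin{theorem}\label{three}
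If $\dim L\ge2$, then after a change $\tilde u_n=U(u_n)$ the algebra $\fg$ is one of
\[
\langle\pd_u\rangle,\qquad \langle\pd_u,u\pd_u\rangle,\qquad \langle\pd_u,u\pd_u,u^2\pd_u\rangle=sl(2,\R).
\]
\end{theorem}

\begin{proof}
By Lie's theorem \cite[Ch.~2]{Olver}, a nonzero finite-dimensional Lie algebra of analytic vector fields on a line has one of these forms near a generic point. So it suffices to prove $\dim\fg<\infty$. Put $V=V_0^\phi$. Differentiating \eqref{fr} with respect to $u_j$, $j\in J$, gives
\begin{equation}\label{log}
V\ln|f_j|=\phi_0'-\phi_j'-\chi .
\end{equation}

Suppose $f_{ij}\not\equiv0$ for two distinct $i,j\in J$. One more differentiation gives
\[
V\ln|f_{ij}/(f_if_j)|=\chi-\phi_0' .
\]
Together with \eqref{log}, this expresses every $\phi_l'$, $l\in J\cup\{0\}$, linearly through these same functions $\phi_l$ and $\chi$. They are therefore determined by $\chi$ and their values at one generic point, and $\dim\fg<\infty$.

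Otherwise fix $j\in J$. Then $h=\ln|f_j|$ depends on $u_0,u_j$ only, and \eqref{log} gives $Vh_{0j}=-(\phi_0'+\phi_j')h_{0j}$. If $h_{0j}\not\equiv0$, this and \eqref{log} form a closed linear first order system for $\phi_0,\phi_j$. If $h_{0j}\equiv0$, the $u_0$-derivative of \eqref{log} is the ordinary differential equation $\phi_0''=(h_0\phi_0)'$. In both cases $\dim\fg<\infty$.
\end{proof}

We also need a description of shift invariant spaces of sequences. Call such a space \emph{full} if its restriction to the window is all of $\R^{N+1}$.

\begin{lemma}\label{seq}
A space $\fa$ of real sequences that is invariant under $S^{\pm1}$ and is not full equals $\ker K(S)$, where $K$ is a monic polynomial of degree $d\le N$ with $K(0)\ne0$.
\end{lemma}

\begin{proof}
The Laurent polynomials in $S$ that annihilate $\fa$ form an ideal. It contains a nonzero polynomial of degree at most $N$, so it has a generator $K$ as stated. By minimality, no linear relation holds on $\fa$ among $d$ consecutive terms. Hence $\dim\fa\ge d=\dim\ker K$.
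\end{proof}

Given $K$, we put
\begin{equation}\label{w}
w_j=(Ku)_j,\qquad \bw=(w_{-k},\dots,w_{m-d}),
\end{equation}
and write $\Delta\bw$ for the list of differences $w_{j+1}-w_j$. For $d\ge1$ fix a block $\mathcal B$ of $d$ consecutive sites of the window that contains $0$. The $u_j$, $j\in\mathcal B$, and $\bw$ are linear coordinates on $\R^{N+1}$. In these coordinates the fields $V_0^a$, $a\in\ker K$, span the $\pd_{u_j}$, $j\in\mathcal B$. We write $\Lambda=\sum_{j\in\mathcal B}\lambda_jS^j$ and $\Lambda u=\sum_{j\in\mathcal B}\lambda_ju_j$, with constant $\lambda_j$. The symbol $H_s$ denotes a homogeneous function of degree $s$.

\section{Solution of the determining equations}

We assume that \eqref{eq} is not linearizable and take the three cases of Theorem \ref{three} in turn.

\subsection{Case $\fg=\langle\pd_u\rangle$}

The elements of $\fm$ are numerical sequences $a$, and \eqref{fr} reads
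\begin{equation}\label{frA}
V_n^af=-\chi(a)f+\hat a_n .
\end{equation}
If $\fa=\ker\chi$ were full, all $f_j$ would be constant. So $\fa=\ker K$, with $K=1$ when $\fa=0$.

\medskip\noindent i) $\chi=0$. Then $d\ge1$. In the coordinates above, the derivatives of $f$ with respect to $u_j$, $j\in\mathcal B$, are constant. Hence
\begin{equation}\tag{I}
f=\Lambda u+F(\bw),\qquad \dim\fm=d .
\end{equation}

\noindent ii) $\chi\ne0$. The operators $V_0^a$ commute, so \eqref{frA} gives $\chi(a)\hat b_0=\chi(b)\hat a_0$ for all $a,b\in\fm$. Thus $\hat a_0=\kappa\chi(a)$ for a constant $\kappa$, and $V_0^a(f-\kappa)=-\chi(a)(f-\kappa)$.

Since $Sa-a\in\fa$, the sequence $Ka$ is constant. Counting dimensions gives $\fm=\ker(S-1)K$. The linear forms $Ka$ and $\chi(a)$ have the same kernel, so after rescaling $u$ we have $\chi(a)=-Ka$. Then $(f-\kappa)e^{-w_{-k}}$ is annihilated by all $V_0^a$, and is therefore a function of $\Delta\bw$. The transformation $u_n=\tilde u_n+\kappa t$, $d\tilde t=e^{\kappa K(1)t}dt$ removes $\kappa$, and we obtain
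\begin{equation}\tag{II}
f=e^{w_{-k}}F(\Delta\bw),\qquad \dim\fm=d+1 .
\end{equation}

\subsection{Case $\fg=\langle\pd_u,u\pd_u\rangle$}

Write $\phi_n=a_n+b_nu$ and $\hat\phi_n=\hat a_n+\hat b_nu$. Let $\fb\ne0$ be the space of the sequences $b$ that occur. Let $\fa$ be the space of elements of $\fm$ with $b=0$ and $\chi=0$. It contains $[\fm,\fm]\neq0$. Either $\fa=\ker K$ with $1\le d\le N$, or $\fa$ is full. In the second case we take $\mathcal B$ to be the whole window, and there are no variables $\bw$.

For $a\in\fa$ the right-hand side of \eqref{fr} is an affine function of $u_0$ alone. So the same is true of the derivatives of $f$ with respect to $u_j$, $j\in\mathcal B$. Equality of mixed derivatives gives
\begin{equation}\label{fB}
f=\epsilon u_0^2+\Lambda u+F(\bw),\qquad \epsilon\in\R .
\end{equation}

Suppose $\fa=\ker K$, where $K=\sum r_iS^i$. Taking commutators shows that the termwise product $ba$ lies in $\fa$ for $b\in\fb$, $a\in\fa$. Up to a factor, $K$ is the only linear relation on $\fa$ among $d+1$ consecutive terms. Hence $b_{n+i}=b_n$ whenever $r_i\ne0$. So the sequences in $\fb$ have a least common period $D$, and
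\begin{equation}\label{KD}
K\in\R[S^D],\qquad \dim\fb\le D\le d .
\end{equation}

Since $\fb$ is periodic and shift invariant, it contains a sequence with no zero term. Multiplication by this sequence embeds the space of all elements with $b=0$ into $[\fm,\fm]\subset\fa$. That space therefore equals $\fa$. Hence $\dim\fm=d+\dim\fb$, and $\chi$ and $Ka$ depend on $b$ only.

The commutator of $a+bu$ and $\tilde a+\tilde bu$ is $a\tilde b-\tilde ab\in\fa$, so $\tilde b\,Ka=b\,K\tilde a$. Taking $\tilde b$ with no zero term gives $Ka=cb$ for a fixed sequence $c$. By shift invariance $c$ is constant. Thus
\begin{equation}\label{cb}
Ka=cb,\qquad V_n^\phi W_j=b_{n+j}W_j,\qquad\text{where } W_j=w_j+c .
\end{equation}

We now substitute \eqref{fB} into \eqref{fr} and separate the powers of $u_j$, $j\in\mathcal B$. Whether or not $\fa$ is full, we obtain
\begin{align}
\epsilon(b_n+\chi)&=0,\label{s1}\\
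\lambda_j(b_{n+j}-b_n+\chi)&=0\qquad(j\ne0),\label{s2}\\
\hat b_n&=\lambda_0\chi+2\epsilon a_n,\label{s3}\\
\sum_jb_{n+j}W_j\,\pd_{w_j}F-(b_n-\chi)F&=\hat a_n-(\Lambda a)_n.\label{s4}
\end{align}
If $\epsilon\ne0$, then \eqref{s1} makes every $b$ constant. This applies also to $\hat b$, so \eqref{s3} makes every $a$ constant, and $\fa$ is not full. If $\epsilon=0$ and $\fa$ is full, then $f$ is affine. So $\fa=\ker K$ in every case, and three possibilities remain.

\medskip\noindent i) $\epsilon=0$, and the linear form $b_0-\chi(b)$ on $\fb$ is not zero. At $n=0$, equation \eqref{s4} has the form $E_bF=(b_0-\chi(b))F+e(b)$, with commuting operators $E_b=\sum_jb_jW_j\pd_{w_j}$ and constants $e(b)$. Commutativity gives
\[
(b_0-\chi(b))\,e(\tilde b)=(\tilde b_0-\chi(\tilde b))\,e(b).
\]
So there is a constant $F_0$ such that $H=F-F_0$ satisfies $E_bH=(b_0-\chi(b))H$.

Now \eqref{s3} and \eqref{s4} give $\hat b=\lambda_0\chi$ and $\hat a=\Lambda a-F_0(b-\chi)$. Equation \eqref{s2} gives $\Lambda b=\Lambda(1)(b-\chi)+\lambda_0\chi$. The relation $K\hat a=c\hat b$ from \eqref{cb} then becomes $(c\Lambda(1)-F_0K(1))(b-\chi)=0$. Hence
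\[
c\Lambda(1)=F_0K(1).
\]
This says that the equation $\dot\sigma=\Lambda\sigma+F_0$ is tangent to the $d$-dimensional affine space of sequences with $K\sigma=-c$. Choose a solution $\sigma(t)$ in that space. The transformation $u_n=\tilde u_n+\sigma_n(t)$ removes both $c$ and $F_0$, and we obtain
\begin{equation}\tag{III}
f=\Lambda u+H(\bw),\qquad \sum_jb_jw_j\,\pd_{w_j}H=(b_0-\chi(b))H\quad\text{for all } b\in\fb .
\end{equation}

If $\chi=0$, then \eqref{s2} shows that $\Lambda\in\R[S^{\pm D}]$. If $\chi\ne0$, then \eqref{s2} and periodicity show that $\Lambda=\lambda_0$. In this case, averaging over shifts a sequence with $\chi(b)\ne0$ shows that $1\in\fb$, so $H$ is homogeneous. Whenever $\Lambda=\lambda_0$ and $H$ is homogeneous of degree $s$, the transformation
\begin{equation}\label{rem}
u_n=e^{\lambda_0t}\tilde u_n,\qquad d\tilde t=e^{(s-1)\lambda_0t}dt
\end{equation}
removes $\lambda_0$. We may thus assume $\Lambda=0$ if $\chi\ne0$.

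\medskip\noindent ii) $\epsilon=0$ and $b_0=\chi(b)$ on $\fb$. Then $\fb$ consists of the constants and $\chi(1)=1$. By \eqref{s2}, $\Lambda=\alpha$ is a constant. For $b=1$, equation \eqref{s4} says that $\sum W_j\pd_{w_j}F$ is a constant $\kappa$, and that $\hat a=\alpha a+\kappa$. Also $\hat b=\alpha$, so $K\hat a=c\hat b$ gives $\kappa K(1)=0$. Hence
\begin{equation}\tag{IV}
f=\alpha u_0+\kappa\ln|w_{-k}+c|+H_0(\bw+c),\qquad \kappa K(1)=0,
\end{equation}
where $c$ is added to every component of $\bw$.

\medskip\noindent iii) $\epsilon\ne0$. We saw that $\fm=\langle1,u\rangle$, so $K=S-1$ and $c=0$. For $\phi=u$ we have $\chi=-1$, and \eqref{s4} shows that $F$ is a constant plus a homogeneous function of degree 2. An affine change of $u$ gives $f=u_0^2+C+H_2(\Delta\mathbf u)$, where $\Delta\mathbf u$ lists the differences $u_{j+1}-u_j$. Under $\tilde t=T(t)$, $u_n=\dot T\tilde u_n+\ddot T/(2\dot T)$ we have
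\[
\dot u_n-u_n^2=\dot T^2\Bigl(\frac{d\tilde u_n}{d\tilde t}-\tilde u_n^2\Bigr)+\frac12\{T,t\},
\]
where $\{T,t\}$ is the Schwarzian derivative. Choosing $\dot T>0$ and $\{T,t\}=2C$, we obtain
\begin{equation}\tag{V}
f=u_0^2+H_2(\Delta\mathbf u).
\end{equation}

\subsection{Case $\fg=sl(2,\R)$}

Let $\fk_n$ be the ideal of $\fm$ defined by $\phi_n=0$. If $\fk_{n_1},\dots,\fk_{n_r}$ are distinct, the projection of $\fm$ to these sites is onto $sl(2,\R)^r$. Indeed, by simplicity each of $\fk_{n_2},\dots,\fk_{n_r}$ projects onto the first factor. Their iterated commutator then projects onto the first factor and to zero in the others. The same holds for every factor.

Suppose all $\fk_n$ are distinct, and take $j\in J$. Then $[\fm,\fm]$ has an element whose only nonzero component in the window is $\phi_j=1$, and another whose only nonzero component there is $\phi_j=u$. By \eqref{fr}, both $f_j$ and $u_jf_j$ depend on $u_0$ only, which is impossible.

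So, by shift invariance, there is $D\ge1$ such that $\fk_i=\fk_j$ exactly when $i\equiv j \pmod D$. It follows that $\fm\cong sl(2,\R)^D$. Every automorphism of $sl(2,\R)$ is induced by a real M\"obius map, so $\phi_{n+D}=M_*\phi_n$ for one such map $M$.

Since $\fm$ is semisimple, $\chi=0$. Applying this to the fields $(\operatorname{ad}\pd_t)^iX$ shows that $\tau$ is constant for all $X\in L$. Hence $\phi\mapsto\hat\phi$ is a derivation of $\fm$, and $\hat\phi=[\phi,\xi]$ for a unique $\xi\in\fm$. The derivation commutes with $S$, so $\xi_n=\xi(u)$ does not depend on $n$. For $g=f-\xi(u_0)$, equation \eqref{fr} becomes
\begin{equation}\label{g}
V_n^\phi g=\phi_n'(u_0)\,g,\qquad \phi\in\fm .
\end{equation}
In particular, the equation with right-hand side $g$ is invariant under the flow of $\xi$. So the transformation $u_n=\exp(t\xi)\tilde u_n$ replaces $f$ by $g$.

Next put $u_n=M^{\lfloor n/D\rfloor}\tilde u_n$, regarding $\tilde u_n$ as a point of the projective line. Then $\fm$ becomes the algebra of all $D$-periodic sequences in $sl(2,\R)$. The window contains two distinct nonzero multiples $i,j$ of $D$. Otherwise, at a generic point, some $V_0^\phi$ would vanish while $\phi_0'(u_0)\ne0$, and \eqref{g} would give $g=0$.

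The field $Y\pd_{u_0}$ defined below is M\"obius invariant, and the joint invariants of the M\"obius group are functions of cross-ratios. So the general solution of \eqref{g} at $n=0$ is
\begin{equation}\tag{VI}
f=Y\,F(\mathbf r),\qquad Y=\frac{(u_i-u_0)(u_0-u_j)}{u_i-u_j}.
\end{equation}
Here $\mathbf r$ lists the cross-ratios of four variables of the window whose indices are congruent modulo $D$.

The transformed equation at site $n$ is obtained from the one at site $0$ by a shift, followed by M\"obius maps that depend only on the residue class of the site. These maps preserve $\mathbf r$ and $Y\pd_{u_0}$. Hence (VI) holds for all $n$ with the same $F$.

\section{Results of the symmetry classification}

The normal forms are collected in Table 1. There $K$ is a monic real polynomial of degree $d\le N$ with $K(0)\neq0$, and $d\ge1$ except possibly in type II. The sequence $a$ runs through $\ker K$, $\nu$ is a fixed sequence with $K\nu=1$, and $\theta(t)=\int_0^te^{\alpha s}ds$.

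In type III, $\fb\ne0$ is a shift invariant space of sequences with least common period $D$, and $\chi$ is a shift invariant linear form on $\fb$ with $\chi(b)\not\equiv b_0$. Further, $K$ and $\Lambda$ involve only powers of $S^D$, $\Lambda=0$ if $\chi\ne0$, and $H$ satisfies the conditions in (III). In type IV, $\kappa K(1)=0$. In type VI, $\pi$ runs through the $D$-periodic sequences.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|l|c|}
\hline
Type & $f$ & Symmetries besides $\pd_t$ & $\dim L$\\ \hline\hline
I & $\Lambda u+F(\bw)$ & $(e^{t\Lambda}a)_n\pd_{u_n}$ & $d+1$\\ \hline
II & $e^{w_{-k}}F(\Delta\bw)$ & $a_n\pd_{u_n}$,\quad $t\pd_t-\nu_n\pd_{u_n}$ & $d+2$\\ \hline
III & $\Lambda u+H(\bw)$ & $(e^{t\Lambda}a)_n\pd_{u_n}$, & $d+1+\dim\fb$\\
 & & $\chi(b)t\pd_t+b_nu_n\pd_{u_n}$,\quad $b\in\fb$ & \\ \hline
IV & $\alpha u_0+\kappa\ln|w_{-k}+c|+H_0(\bw+c)$ & $e^{\alpha t}a_n\pd_{u_n}$, & $d+2$\\
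 & & $\theta\pd_t+e^{\alpha t}(u_n+c\nu_n+\kappa t)\pd_{u_n}$ & \\ \hline
V & $u_0^2+H_2(\Delta\mathbf u)$ & $t\pd_t-u_n\pd_{u_n}$,\quad $t^2\pd_t-(2tu_n+1)\pd_{u_n}$ & $3$\\ \hline
VI & $Y\,F(\mathbf r)$ & $\pi_n\pd_{u_n}$,\quad $\pi_nu_n\pd_{u_n}$,\quad $\pi_nu_n^2\pd_{u_n}$ & $3D+1$\\ \hline
\end{tabular}
\caption{Non-linearizable equations \eqref{eq} with $\dim L\ge2$.}
\end{table}

\begin{theorem}\label{main}
Let \eqref{eq} be non-linearizable with $\dim L\ge2$. Then an allowed transformation takes it to an equation of Table 1, and takes $L$ onto the algebra listed there. The type is uniquely determined. Conversely, every equation of Table 1 admits the listed symmetries.
\end{theorem}

\begin{proof}
Section 3 gives the normal form and $\dim\fm$ in each case. Substitution in \eqref{det} shows that the listed fields are symmetries. Together with $\pd_t$ they span a space of dimension $1+\dim\fm$, which is therefore $L$.

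The transformations \eqref{tr} preserve $\dim\fg$ and the dimension of the space of coefficients $\tau$. This pair equals $(1,1)$ for type I, $(1,2)$ for II, $(2,1)$ or $(2,2)$ for III, $(2,2)$ for IV, $(2,3)$ for V and $(3,1)$ for VI. It remains to separate III from IV. At a zero of $\tau\pd_t+\phi_0\pd_{u_0}$, the eigenvalues $\dot\tau$ and $\phi_0'$ are invariant. They are equal for every symmetry of type IV. They differ for some symmetry of type III, since $\chi(b)\not\equiv b_0$.
\end{proof}

For special choices of the arbitrary functions, an equation of Table 1 may have further symmetries. By the theorem it is then linearizable, or equivalent to an entry with a larger algebra.

\begin{theorem}\label{bound}
Let \eqref{eq} be non-linearizable.
\begin{enumerate}
\item We always have $\dim L\le2N+1$.
\item If $f$ depends on every $u_j$ with $-k\le j\le m$, $j\ne0$, then $\dim L\le N+3$. Equality holds if and only if $k=m$ and the equation is equivalent to \eqref{ext}.
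\end{enumerate}
\end{theorem}

\begin{proof}
Types I, II, IV and V have $\dim L\le N+2$. In type VI with $D=1$ we have $N\ge2$ and $\dim L=4$. In type VI with $D>1$, the condition $\gcd J=1$ forces $F$ to depend on a cross-ratio, so $N\ge3D$ and $\dim L\le N+1$. In type III, \eqref{KD} gives
\[
\dim L=1+d+\dim\fb\le1+d+D\le2N+1 .
\]
This proves the first statement and reduces the second to type III.

In type III, $\Lambda u$ involves only sites divisible by $D$, and $w_j$ involves only sites congruent to $j$. Since $D\le N$, the window meets every residue class. If $f$ depends on all neighbours, the $N-d+1$ indices of $\bw$ must therefore cover all nonzero classes. So $D\le N-d+2$, and $\dim L\le N+3$.

Suppose equality holds. Then $\fb$ consists of all $D$-periodic sequences, and the indices of $\bw$ run once through the nonzero classes. By shift invariance $\chi(b)=\gamma(b_0+\dots+b_{D-1})$ for a constant $\gamma$. Take for $b$ in (III) the indicator of the class of $0$. Since $H\neq0$, this gives $\gamma=1$, and hence $\Lambda=0$. The indicators of the other classes give $w_j\pd_{w_j}H=-H$. Thus $f=C/\prod_jw_j$.

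This function does not involve $u_{\pm D}$, so $k,m\le D-1$. On the other hand $N=d+D-2\ge2D-2$. Hence $k=m=D-1$, $d=D$ and $K=S^{m+1}+q$. Rescaling $t$ gives \eqref{ext}.

Conversely, \eqref{ext} is of type III with these data, so it has $2D+1=2m+3$ symmetries. It is not linearizable, because $\pd^2f/\pd u_1\pd u_{-m}\not\equiv0$.
\end{proof}

Explicitly, the algebra of \eqref{ext} is spanned by
\[
\pd_t,\qquad a_n\pd_{u_n}\quad(a_{n+m+1}=-qa_n),\qquad (b_0+\dots+b_m)\,t\pd_t+b_nu_n\pd_{u_n}\quad(b_{n+m+1}=b_n).
\]
For $k\ne m$ and $N\ge2$, the maximum in the second statement is $N+2$. It is attained by $f=\exp(u_{-k}+\dots+u_m)$, which is of type II with $d=N$.

The hypothesis of the second statement cannot be dropped. Take coprime integers $2\le r<s$, put $D=rs$ and $w_j=u_{j+D}-u_j$, and let
\begin{equation}\label{sparse}
f=\frac{w_{r-D}\,w_{s-D}}{w_{r+s-D}},\qquad N=D+s .
\end{equation}
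This equation is not linearizable, since $f_{rs}\not\equiv0$. It admits $a_n\pd_{u_n}$ for every $D$-periodic $a$. It also admits $b_nu_n\pd_{u_n}$ whenever $b$ is $r$-periodic or $s$-periodic, because then $b_{n+r}+b_{n+s}-b_{n+r+s}=b_n$. Hence $\dim L\ge1+D+(r+s-1)=N+r$.

\section{Analysis of particular classes}

In the first two subsections $x=u_{n-1}$, $y=u_n$ and $z=u_{n+1}$.

\subsection{Equations of Volterra type}

Let $k=m=1$. For $d=1$ we write $K=S-\lambda$, $v=z-\lambda y$ and $\bar v=y-\lambda x$. For $d=2$ we write $K=S^2+pS+q$ and $w=z+py+qx$. In both cases $K(0)\neq0$.

Types I, II, V and VI specialize directly, and constant factors are removed by rescaling $t$. In type IV with $d=2$, nonlinearity requires $\kappa\ne0$, so $K(1)=0$. The constant $H_0$ is then removed by adding a function of $t$ to $u_n$.

In type III with $d=1$, $\fb$ consists of the constants and $H=H_s$ with $s\ne0$. The term $\Lambda u=\lambda_0y$ is removed by \eqref{rem}. For $d=2$ and $D=1$ we have $H=C|w|^s$. Here $s\ne1$ by nonlinearity, so $\chi\neq0$ and $\Lambda=0$. For $d=D=2$ we have $p=0$, $\Lambda=\lambda_0$ and $(-1)^n\in\fb$. The form $\chi$ vanishes on $(-1)^n$, so $H=C/w$, and \eqref{rem} applies again. This gives Table 2.

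\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|c|}
\hline
No. & Type & $f$ & $\dim L$\\ \hline\hline
1 & I & $\alpha y+F(v,\bar v)$ & 2\\
2 & II & $e^yF(z-y,y-x)$ & 2\\ \hline
3 & I & $\alpha y+\beta z+F(w)$ & 3\\
4 & II & $e^vF(v-\bar v)$ & 3\\
5 & III & $H_s(v,\bar v)$,\quad $s\ne0$ & 3\\
6 & IV & $\alpha y+\kappa\ln|v+c|+H_0(v+c,\bar v+c)$,\quad $\kappa(\lambda-1)=0$ & 3\\
7 & V & $y^2+H_2(z-y,y-x)$ & 3\\ \hline
8 & II & $e^w$ & 4\\
9 & III & $|w|^s$,\quad $s\ne0,1$,\quad $(s,p)\ne(-1,0)$ & 4\\
10 & IV & $\alpha y+\ln|w+c|$,\quad $1+p+q=0$ & 4\\
11 & VI & $(z-y)(y-x)/(z-x)$ & 4\\ \hline
12 & III & $1/(z+qx)$ & 5\\ \hline
\end{tabular}
\caption{Non-linearizable equations of Volterra type with $\dim L\ge2$.}
\end{table}

\begin{theorem}
A non-linearizable equation $\dot u_n=f(u_{n-1},u_n,u_{n+1})$ with $f_xf_z\not\equiv0$ has $1\le\dim L\le5$. If $\dim L\ge2$, it is equivalent to an equation of Table 2 with that value of $\dim L$. In cases 8--12 the stated dimension is exact for all admissible values of the constants.
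\end{theorem}

\begin{proof}
Only the last statement remains. Cases 8--12 have $f_{xz}\not\equiv0$, so they are not linearizable. We must show that none of the cases 8--11 is equivalent to case 12.

The transformation \eqref{tr} divides $h=f_{xz}/f_z$ by $U_{n-1}'$ and divides $f_{xz}/f_x$ by $U_{n+1}'$. So it preserves the condition $h_y\equiv0$ and the function $\mathcal I=f_xh_z/(hf_{xz})$. Case 12 has $h_y\equiv0$ and $\mathcal I=1/2$. Cases 8, 9 and 10 have $\mathcal I=0$, $1/(1-s)$ and $1$, respectively. In case 9 with $s=-1$, $p\ne0$, and in case 11, we have $h_y\not\equiv0$.
\end{proof}

Case 11 is the Schwarzian Volterra lattice. It occurs in \cite{LWY11}, as does case 12 with $q=-1$.

\subsection{The generalized Krichever--Novikov equation}

We now return to \eqref{KN}. As in \cite{LRTW}, equivalence here means a M\"obius transformation of $u_n$ together with a linear change of $t$. We use Theorem 2.1 of that paper. It states that every symmetry of \eqref{KN} has
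\[
\tau=\tau_0+\tau_1t,\qquad \phi_n=\xi(u_n)+(-1)^n\eta(u_n),
\]
where $\xi$ and $\eta$ are polynomials of degree at most 2 with constant coefficients.

\begin{theorem}
Suppose $P,Q,R$ are not all polynomials of degree at most 2. Then $\dim L\le2$. Equality holds exactly when \eqref{KN} is equivalent to one of
\begin{align}
\dot u_n&=e^{y}\,\frac{A(z-y)(x-y)+B(z+x-2y)+C}{z-x},\label{k1}\\
\dot u_n&=|y|^{\rho}\,\frac{Azx+By(z+x)+Cy^2}{z-x},\label{k2}\\
\dot u_n&=\frac{e^{\rho\arctan y}}{z-x}\Bigl\{A(z-y)(x-y)+C(1+zy)(1+xy)\nonumber\\
&\qquad\qquad\qquad+B\bigl[(z-y)(1+xy)+(x-y)(1+zy)\bigr]\Bigr\},\label{k3}
\end{align}
with constants $\rho\ne0$ and $(A,B,C)\ne0$. The second symmetry is, respectively,
\[
t\pd_t-\pd_{u_n},\qquad \rho t\pd_t-u_n\pd_{u_n},\qquad \rho t\pd_t-(1+u_n^2)\pd_{u_n}.
\]
\end{theorem}

\begin{proof}
By shift invariance it suffices to consider $\phi_n=(\pm1)^n\xi(u_n)$, with $\tau_1=0$ for the lower sign. Put $\Gamma(x,y)=P(y)x^2+2Q(y)x+R(y)$. For quadratic $\xi$ we have $\xi(z)-\xi(x)=\frac12(z-x)(\xi'(z)+\xi'(x))$. Using this, $(z-x)$ times the determining equation is symmetric in $x,z$ and affine in each of them. It is therefore equivalent to its restriction to $z=x$, namely
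\begin{equation}\label{Gam}
\pm\bigl(\xi(x)\Gamma_x-\xi'(x)\Gamma\bigr)+\xi(y)\Gamma_y-\xi'(y)\Gamma=-\tau_1\Gamma .
\end{equation}
If $\xi=0$, then $\tau_1=0$. If $\xi\ne0$, this is a linear first order system for $(P,Q,R)$ with a three-dimensional space of solutions.

Let $\tau_1=0$. The solutions that are quadratic in $y$ form the kernel of $\pm\operatorname{ad}\xi\otimes1+1\otimes\operatorname{ad}\xi$ on $sl(2,\R)\otimes sl(2,\R)$. The $3\times3$ matrix $\operatorname{ad}\xi$ is similar to its negative. So for either sign this kernel has the dimension of the commutant of $\operatorname{ad}\xi$, which is at least 3. Hence \emph{all} solutions are quadratic in $y$. A non-polynomial equation thus has no symmetry with $\tau_1=0$ other than multiples of $\pd_t$, and $\dim L\le2$.

Let $\tau_1\ne0$. The general solution of \eqref{Gam} is $\Gamma=\Gamma_0\exp(-\tau_1\int dy/\xi(y))$, where $\Gamma_0$ is the general solution for $\tau_1=0$. A M\"obius map makes $\xi$ proportional to $1$, $u$ or $1+u^2$. In these three cases $\Gamma_0$ equals
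\begin{gather*}
A(x-y)^2+2B(x-y)+C,\qquad Ax^2+2Bxy+Cy^2,\\
A(x-y)^2+2B(x-y)(1+xy)+C(1+xy)^2,
\end{gather*}
respectively. In the first case a dilation of $u$ normalizes the exponent. This gives \eqref{k1}--\eqref{k3}.
\end{proof}

The final list of \cite{LRTW}, equations (5.1)--(5.3) of the arXiv version, contains only part of these families. It has \eqref{k1} with $A\ne0$, $C=0$; \eqref{k2} with $A\ne0$; and \eqref{k3} with $A=C$, $B=0$.

The other members cannot in general be reduced to these. Since $\dim L=2$, an equivalence must preserve the field $\tau_1^{-1}\xi\pd_u$. For \eqref{k1} it is therefore a translation, and for \eqref{k3} with $\rho>0$ it is a rotation. Both merely rescale the right-hand side, so the ratio $A:B:C$ is an invariant. For \eqref{k2} it is a dilation, possibly combined with the inversion, which exchanges $A$ and $C$. So the members with $A=C=0$ are also new. Two simple cases absent from the earlier list are
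\[
\dot u_n=\frac{e^{u_n}}{u_{n+1}-u_{n-1}},\qquad
\dot u_n=e^{\rho\arctan u_n}\,\frac{(u_{n+1}-u_n)(u_{n-1}-u_n)}{u_{n+1}-u_{n-1}} .
\]

\subsection{Integrability of the extremal equations}

Put $v_n=1/(u_{n+m+1}+qu_n)$. Then \eqref{ext} reads $\dot u_n=v_{n-m}\cdots v_{n-1}$, and it implies
\begin{equation}\label{bog}
\dot v_n=-v_n^2\bigl(v_{n+1}\cdots v_{n+m}+q\,v_{n-m}\cdots v_{n-1}\bigr).
\end{equation}
For $q=-1$ this is the integrable modified Bogoyavlensky lattice \cite{Bog}.

For other $q$ we use the following necessary condition \cite{A14}. If \eqref{eq} has an autonomous generalized symmetry of order greater than $2m$, then $\frac{d}{dt}\ln|f_m|$ is a total difference. For \eqref{ext} we have $f_m=-fv_{n-1}$. By \eqref{bog}, modulo total differences,
\[
\frac{d}{dt}\ln|f_m|\equiv(m+1)\frac{d}{dt}\ln|v_n|\equiv-(m+1)(1+q)\,v_n\cdots v_{n+m}.
\]
The product $v_n\cdots v_{n+m}$ has a nonzero mixed derivative with respect to its extreme variables $u_n$ and $u_{n+2m+1}$. So it is not a total difference, and \eqref{ext} is not integrable in this sense for $q\ne-1$. The largest point symmetry algebra thus implies integrability in the class \eqref{KN}, but not among all equations of Volterra type.

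\section{Conclusions}

Theorem \ref{main} classifies the autonomous scalar evolutionary lattices of every order by their point symmetries. Theorem \ref{bound} gives the sharp bound for equations that involve all neighbours, and identifies the equations attaining $\dim L=N+3$. It also gives a linearization criterion: \eqref{eq} is linearizable if and only if $\dim L>2N+1$ on a sufficiently small interval.

Three questions are not settled here. We have separated the six types but have not determined all equivalences within each type. For equations that skip some neighbours, the bound $2N+1$ is sharp at $N=2$, but the exact maximum for large $N$ is unknown; example \eqref{sparse} with $s=r+1$ shows that it is at least $N+\sqrt N-1$ for infinitely many $N$. Finally, the method relies on invariance under shifts of $n$ and $t$, so non-autonomous equations need a separate treatment.

\end{document}
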